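\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\F}{\mathfrak F}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Topological completeness of connected logics]{A short proof of topological completeness of connected logics above {\bf S4}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKinsey and Tarski \cite{MT44} showed that the closure algebra $\mathbf R^+$ of all sets of reals has {\bf S4} as its logic. Bezhanishvili, Gabelaia, and Lucero-Bryan \cite{BGL15} determined the logics of the subalgebras of $\mathbf R^+$. These are exactly the connected logics above {\bf S4}. They are also the logics of countable path-connected general frames, and the logics of countable connected general spaces.

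We give a short self-contained proof of this theorem, in two steps. First, a connected logic is the logic of a countable closure algebra whose ultrafilter frame is path-connected. Second, any such algebra embeds into $\mathbf R^+$ by a single middle-thirds recursion. The proof uses no trees, quotient spaces, or gluing.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the topological semantics of McKinsey and Tarski, $\Diamond$ is read as closure, so that a space $X$ gives rise to a closure algebra $X^+$ on its powerset. They proved in \cite{MT44} that {\bf S4} is the logic of $\mathbf R^+$, where $\mathbf R$ is the real line. Stronger logics appear on passing to subalgebras of $\mathbf R^+$, or equivalently to general spaces over $\mathbf R$. Such a subalgebra has no clopen elements besides $0$ and $1$, and logics of algebras with this property are called connected.

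Bezhanishvili and Gabelaia \cite{BG11} introduced connected logics, and realized those with the finite model property by subalgebras of $\mathbf R^+$. The main result of Bezhanishvili, Gabelaia, and Lucero-Bryan \cite[Thm.~9.1]{BGL15} removes the finite model property. Their proof selects a countable refuting frame for each non-theorem and unravels it into the infinite binary tree. It then passes to the binary tree with limits by an embedding theorem of Kremer \cite{Kre13}, and takes quotients of that space. The quotients are glued to each other or to forks, and $\mathbf R$ is mapped onto the result. The gluing and the final map each come in two versions, according to whether the logic contains {\bf S4.2}.

Our purpose is to prove the same theorem directly. Two observations make this possible. The first is that nothing has to be glued. If a connected logic is the logic of an algebra in which any two nonzero open elements meet, then a countable subalgebra already has a path-connected ultrafilter frame. For every other connected logic, the canonical frame is path-connected. The second observation is that no space is needed between this frame and $\mathbf R$. We lay a walk through the frame along the line, and repeatedly move the labels of middle thirds upward in the frame. A real number whose label never settles receives a limit of its labels, which exists because the labels are ultrafilters. Apart from the Lindenbaum construction, the only result we assume is that a set with the finite intersection property extends to an ultrafilter.

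Several ideas come from earlier work. Our two cases correspond to those in \cite{BGL15}. The idea of linking everything to one reflexive point by forks is from \cite{BG11,BGL15}, and the Claim in Theorem~\ref{thm:path} takes the place of the fork lemma \cite[Lem.~4.2]{BG11}. Labeling the line by worlds along a Cantor-type construction is familiar from proofs of the McKinsey--Tarski theorem \cite{ABB03,BG05,MZ05}. For finite algebras, Theorem~\ref{thm:reals} is a theorem of Puckett, reproved in \cite{BG05}. The use of ultrafilters to assign truth values at the ends of infinite chains is due to Kremer \cite{Kre13}, who later gave a version of his proof tailored to $\mathbf R$, still passing through the tree with limits \cite{Kre22}. What we add is the path-connectedness of the canonical frame and the one-step form of the embedding.

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:path} and~\ref{sec:embed} carry out the two steps, and are independent of each other. Section~\ref{sec:main} states and deduces the main result, and Section~\ref{sec:int} recalls its consequence for intermediate logics.

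\section{Preliminaries}\label{sec:prelim}

Our general reference is \cite{CZ97}. A \emph{logic above} {\bf S4} is a normal extension of {\bf S4}, in a language with a countably infinite set of propositional letters. A \emph{closure algebra} $\A$ is a Boolean algebra with an operation $\Diamond$ such that
\[
\Diamond 0=0,\qquad \Diamond(a\vee b)=\Diamond a\vee\Diamond b,\qquad a\le\Diamond a=\Diamond\Diamond a.
\]
We write $\Box$ for $\neg\Diamond\neg$, and $L(\A)$ for the set of formulas valid in $\A$. An element $a$ is \emph{closed} if $\Diamond a=a$, \emph{open} if $\neg a$ is closed, and \emph{clopen} if it is both. Finite meets of open elements are open. The algebra $\A$ is \emph{connected} if it has exactly two clopen elements, $0$ and $1$. A logic is \emph{connected} if it is $L(\A)$ for a connected $\A$. Spaces and frames are nonempty throughout. With these conventions the inconsistent logic satisfies none of the conditions of Theorem~\ref{thm:main}.

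For a space $X$, put $X^+=(\wp(X),\cl)$, where $\cl$ is topological closure. An {\bf S4}-\emph{frame} is a pair $\F=(W,R)$ with $R$ reflexive and transitive, and we put $\F^+=(\wp(W),R^{-1})$. If $uRv$, we call $v$ a \emph{successor} of $u$. Points $u,v$ are \emph{comparable} if $uRv$ or $vRu$. A \emph{path} is a finite sequence in which consecutive points are comparable, and $\F$ is \emph{path-connected} if any two of its points are joined by a path.

A \emph{general space} over $X$, or a \emph{general frame} over $\F$, is $X$ or $\F$ together with a subalgebra $\mathcal P$ of $X^+$ or $\F^+$. Its logic is $L(\mathcal P)$. It is called countable, connected, or path-connected when the underlying space or frame is.

The \emph{Lindenbaum algebra} of a logic $L$ consists of the formulas modulo equivalence in $L$. It is countable, it is generated by the letters, and its logic is $L$. If $L=L(\A)$, then each assignment of elements of $\A$ to the letters extends to a homomorphism from the Lindenbaum algebra to $\A$, and each nonzero element has a nonzero image under some such homomorphism.

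The next two lemmas are standard, and we include their proofs for completeness.

\begin{lemma}\label{lem:local}
Let $e$ be an open element of a closure algebra $\A$.
\begin{enumerate}
\item $e\wedge\Diamond a=e\wedge\Diamond(e\wedge a)$ for all $a$. In particular, $e\wedge a=0$ implies $e\wedge\Diamond a=0$.
\item Let $\mu,\nu:\B\to\A$ be homomorphisms. If $e\wedge\mu(b)=e\wedge\nu(b)$ holds for all $b$ in a generating set of $\B$, then it holds for all $b\in\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Diamond a=\Diamond(e\wedge a)\vee\Diamond(\neg e\wedge a)$, and the last term is below $\Diamond\neg e=\neg e$.

(2) The elements $b$ satisfying the equation form a Boolean subalgebra of $\B$, which is closed under $\Diamond$ by (1).
\end{proof}

The \emph{ultrafilter frame} of a closure algebra \cite{JT51} is the set of its ultrafilters, where $uRv$ means that $\Diamond a\in u$ for all $a\in v$. Equivalently, each closed element of $v$ belongs to $u$. Equivalently again, each open element of $u$ belongs to $v$. Thus it is an {\bf S4}-frame. The \emph{canonical frame} of a logic is the ultrafilter frame of its Lindenbaum algebra.

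\begin{lemma}\label{lem:uf}
Let $u,v$ be ultrafilters of a closure algebra.
\begin{enumerate}
\item If $\Diamond a\in u$, then some successor of $u$ contains $a$.
\item If $e\wedge e'\ne0$ for all open $e\in u$ and all open $e'\in v$, then $u$ and $v$ have a common successor.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For open $e\in u$ we have $e\wedge\Diamond a\ne0$, so $e\wedge a\ne0$ by Lemma~\ref{lem:local}(1). Hence some ultrafilter contains $a$ and all open elements of $u$.

(2) By hypothesis, some ultrafilter contains all open elements of $u$ and of $v$.
\end{proof}

\section{Connected logics and path-connected ultrafilter frames}\label{sec:path}

The ultrafilter frame of a connected algebra need not be path-connected \cite[Sec.~3]{BG11}. In this section we show that the algebra can be exchanged for one whose frame is, without changing the logic.

\begin{theorem}\label{thm:path}
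Every connected logic $L$ is the logic of a countable closure algebra $\B$ whose ultrafilter frame is path-connected.
\end{theorem}

\begin{proof}
Let $L=L(\A)$ with $\A$ connected.

\medskip

\noindent\underline{{\bf Case 1:} Any two nonzero open elements of $\A$ have a nonzero meet.}

\smallskip

For each formula not in $L$, choose finitely many elements of $\A$ that refute it, and let $\B$ be the subalgebra generated by all the chosen elements. Then $\B$ is countable and $L(\B)=L$. By Lemma~\ref{lem:uf}(2), any two ultrafilters of $\B$ have a common successor.

\medskip

\noindent\underline{{\bf Case 2:} $\A$ has nonzero open elements $r_1,r_2$ with $r_1\wedge r_2=0$.}

\smallskip

Let $\B$ be the Lindenbaum algebra of $L$, and let $\zeta:\B\to\A$ send every letter to $0$. The values of $\zeta$ lie in the subalgebra $\{0,1\}$, so $m=\zeta^{-1}(1)$ is an ultrafilter of $\B$. We will join every ultrafilter to $m$.

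\medskip

\noindent{\bf Claim:} If $a\in\B$ is nonzero and open, and $b\in m$, then $\Diamond a\wedge\Diamond b\ne0$.

\smallskip

\noindent{\em Proof:} Choose a homomorphism $\nu:\B\to\A$ with $\nu(a)\ne0$. Let $e=\nu(a)\wedge r_1$ if this is nonzero, and let $e=\nu(a)$ otherwise. Then $e$ is a nonzero open element below $\nu(a)$ that is disjoint from one of $r_1,r_2$. By Lemma~\ref{lem:local}(1), so is $\Diamond e$ disjoint from it. Hence the open element $d=\neg\Diamond e$ is neither $0$ nor $1$. As $\A$ is connected, $d$ is not closed, that is, $\Diamond e\wedge\Diamond d\ne0$.

Define $\mu:\B\to\A$ by $\mu(p)=e\wedge\nu(p)$ for each letter $p$. Then $e\wedge\mu(p)=e\wedge\nu(p)$ and $d\wedge\mu(p)=0=d\wedge\zeta(p)$. By Lemma~\ref{lem:local}(2),
\[
e\wedge\mu(a)=e\wedge\nu(a)=e\qquad\text{and}\qquad d\wedge\mu(b)=d\wedge\zeta(b)=d.
\]
Therefore $\mu(\Diamond a\wedge\Diamond b)\ge\Diamond e\wedge\Diamond d\ne0$, and the Claim follows.

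\medskip

Let $u$ be an ultrafilter of $\B$. Both $m$ and the set of open elements of $u$ are closed under finite meets, and $\Diamond$ is monotone. So by the Claim,
\[
\{\Diamond a: a\in u\text{ is open}\}\cup\{\Diamond b:b\in m\}
\]
has the finite intersection property. Extend it to an ultrafilter $t$. Then $tRm$. If $a\in u$ and $a'\in t$ are open, then $a'\wedge\Diamond a\in t$, so $a'\wedge a\ne0$ by Lemma~\ref{lem:local}(1). By Lemma~\ref{lem:uf}(2), $u$ and $t$ have a common successor $v$. Thus $u,v,t,m$ is a path.
\end{proof}

\section{Embedding countable closure algebras into $\mathbf R^+$}\label{sec:embed}

Throughout this section, $\B$ is a countable closure algebra whose ultrafilter frame $(W,R)$ is path-connected. We make two choices.

First, pick an ultrafilter containing each nonzero element of $\B$, list these countably many ultrafilters, and join each to the next by a path. Repeating terms as needed, we get a sequence $(w_k)_{k\in\mathbb Z}$ in $W$ such that
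\begin{equation}\label{eq:walk}
w_{k-1}\text{ and }w_k\text{ are comparable, and each }a\ne0\text{ belongs to some }w_k.
\end{equation}

Second, let $(a_n)_{n\in\omega}$ list the elements of $\B$, each infinitely often. By Lemma~\ref{lem:uf}(1) and reflexivity, there are maps $s_n:W\to W$ such that for all $w\in W$,
\begin{equation}\label{eq:witness}
w\,R\,s_n(w),\qquad\text{and}\qquad \Diamond a_n\in w\ \text{ implies }\ a_n\in s_n(w).
\end{equation}

The usual L\"owenheim--Skolem argument now gives a countable frame.

\begin{lemma}\label{lem:frame}
$\B$ embeds into $\F^+$ for some countable path-connected {\bf S4}-frame $\F$.
\end{lemma}

\begin{proof}
Let $V$ be the closure of $\{w_k:k\in\mathbb Z\}$ under the maps $s_n$, and let $\F$ be the restriction of $(W,R)$ to $V$. Then $V$ is countable. Each of its points is a successor of some $w_k$, so $\F$ is path-connected. By \eqref{eq:walk}, $g(a)=\{v\in V:a\in v\}$ defines a Boolean embedding. In $\F$ we have $R^{-1}(g(a))\subseteq g(\Diamond a)$ by the definition of $R$, and the reverse inclusion holds by \eqref{eq:witness}.
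\end{proof}

We turn to the real line. An \emph{$n$-cell} is an interval $[j3^{-n},(j+1)3^{-n}]$ with $j\in\mathbb Z$. For fixed $n$, any union of $n$-cells is closed. Let $M_n$ be the union of the open middle thirds of the $n$-cells. Thus $x\in M_n$ iff the fractional part of $3^nx$ lies strictly between $\frac13$ and $\frac23$.

Define maps $f_n:\mathbf R\to W$ as follows. Let $f_0$ have the value $w_k$ on $(k,k+1)$. Let $f_0(k)=w_{k-1}$ if $w_{k-1}Rw_k$, and $f_0(k)=w_k$ otherwise. Then put
\[
f_{n+1}(x)=\begin{cases}
s_n(f_n(x))&\text{if }x\in M_n,\\
f_n(x)&\text{otherwise.}
\end{cases}
\]
For a closed element $c\in\B$, let $C_n(c)=\{x\in\mathbf R:c\in f_n(x)\}$. Since $f_n(x)\,R\,f_{n+1}(x)$, we have $C_{n+1}(c)\subseteq C_n(c)$.

\begin{lemma}\label{lem:cells}
The map $f_n$ is constant on the interior of each $n$-cell, and $C_n(c)$ is a union of $n$-cells for each closed $c\in\B$.
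\end{lemma}

\begin{proof}
We use induction on $n$. The ultrafilter $f_0(k)$ is one of $w_{k-1},w_k$ and has both as successors. So it contains $c$ iff at least one of them does. Hence $C_0(c)=\bigcup\{[k,k+1]:c\in w_k\}$, and the lemma holds for $n=0$.

Assume it holds for $n$. The interior of an $(n+1)$-cell lies in the interior of an $n$-cell, and is either contained in $M_n$ or disjoint from it. So $f_{n+1}$ is constant there. Now let $I\subseteq C_n(c)$ be an $n$-cell. The map $f_{n+1}$ is constant on the open middle third of $I$ and agrees with $f_n$ on the rest of $I$. Hence $I\cap C_{n+1}(c)$ is either $I$ or the union of its two outer closed thirds. As $C_{n+1}(c)\subseteq C_n(c)$, it follows that $C_{n+1}(c)$ is a union of $(n+1)$-cells.
\end{proof}

For $x\in\mathbf R$, the set $\{a\in\B:a\in f_n(x)\text{ for all sufficiently large }n\}$ is a proper filter. Let $f(x)$ be any ultrafilter extending it. If the sequence $f_n(x)$ is eventually constant, then $f(x)$ is its eventual value.

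\begin{theorem}\label{thm:reals}
The map $h(a)=\{x\in\mathbf R:a\in f(x)\}$ is an embedding of $\B$ into $\mathbf R^+$.
\end{theorem}

\begin{proof}
Since each $f(x)$ is an ultrafilter, $h$ is a Boolean homomorphism. The point $k+\frac13$ lies in no $M_n$, so $f(k+\frac13)=w_k$. By \eqref{eq:walk}, $h$ is injective. It remains to prove $h(\Diamond a)=\cl h(a)$ for $a\in\B$. Put $C_n=C_n(\Diamond a)$.

If $x$ lies in every $C_n$, then $\Diamond a\in f(x)$. If $x$ lies outside some $C_n$, then it lies outside all later ones, so $\neg\Diamond a\in f(x)$. Therefore
\[
h(\Diamond a)=\bigcap_{n\in\omega}C_n.
\]
This set is closed by Lemma~\ref{lem:cells}, and it contains $h(a)$. Thus $\cl h(a)\subseteq h(\Diamond a)$.

Conversely, let $x\in h(\Diamond a)$, and take any $n$ with $a_n=a$. By Lemma~\ref{lem:cells}, $x$ lies in an $n$-cell $[j3^{-n},(j+1)3^{-n}]\subseteq C_n$. The point $y=(j+\frac49)3^{-n}$ of this cell belongs to $M_n$. It belongs to no $M_i$ with $i>n$, since the fractional part of $3^iy$ is then $\frac13$ or $0$. So $f(y)=s_n(f_n(y))$. As $y\in C_n$, we have $\Diamond a_n\in f_n(y)$, and \eqref{eq:witness} gives $a\in f(y)$. Thus $y\in h(a)$ and $|x-y|\le3^{-n}$. Since $n$ can be taken arbitrarily large, $x\in\cl h(a)$.
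\end{proof}

\section{Completeness of connected logics for general spaces over $\mathbf R$}\label{sec:main}

We can now prove \cite[Thm.~9.1]{BGL15} in full.

\begin{theorem}[Main Result]\label{thm:main}
For a logic $L$ above {\bf S4}, these conditions are equivalent:
\begin{enumerate}
\item $L$ is connected.
\item Some countable path-connected general {\bf S4}-frame has logic $L$.
\item Some countable connected general space has logic $L$.
\item Some general space over $\mathbf R$ has logic $L$.
\item Some subalgebra of $\mathbf R^+$ has logic $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) and (1)$\Rightarrow$(5): Take $\B$ as in Theorem~\ref{thm:path}, and apply Lemma~\ref{lem:frame} and Theorem~\ref{thm:reals}, respectively. The image of $\B$ under either embedding has logic $L$.

(2)$\Rightarrow$(3): Given such a frame $(W,R,\mathcal P)$, declare a subset of $W$ open if it is closed under successors. The closure operator is then $R^{-1}$, so we obtain a general space with the same algebra $\mathcal P$. A clopen set containing a point contains all points comparable with it, so the space is connected.

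(5)$\Rightarrow$(4): This is the definition of a general space.

(3)$\Rightarrow$(1) and (4)$\Rightarrow$(1): If $X$ is a connected space, then every subalgebra of $X^+$ is connected.
\end{proof}

The proof also shows that for logics not containing ${\bf S4.2}={\bf S4}+\Diamond\Box p\to\Box\Diamond p$, the subalgebra can be taken to be free.

\begin{corollary}
For a logic $L$ above {\bf S4} that does not contain {\bf S4.2}, these conditions are equivalent:
\begin{enumerate}
\item $L$ is connected.
\item The canonical frame of $L$ is path-connected.
\item The Lindenbaum algebra of $L$ embeds into $\mathbf R^+$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)$\Rightarrow$(2): Let $L=L(\A)$ with $\A$ connected. Some $a\in\A$ satisfies $\Diamond\Box a\not\le\Box\Diamond a$, that is, $\Diamond\Box a\wedge\Diamond\Box\neg a\ne0$. Then $\Box a$ and $\Box\neg a$ are disjoint nonzero open elements, so Case~2 in the proof of Theorem~\ref{thm:path} applies.

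(2)$\Rightarrow$(3): Apply Theorem~\ref{thm:reals}.

(3)$\Rightarrow$(1): The Lindenbaum algebra is then connected, and its logic is $L$.
\end{proof}

\section{Intermediate logics}\label{sec:int}

For the reader's convenience, we recall how the Main Result is applied to intermediate logics in \cite{BGL15}. This uses two further known facts. For each (consistent) intermediate logic $J$, there is a consistent logic $L$ above {\bf S4.Grz} such that a formula is in $J$ iff its G\"odel translation is in $L$ \cite[Ch.~9]{CZ97}. Each consistent logic above {\bf S4.1}, and hence each consistent logic above {\bf S4.Grz}, is connected \cite[Thm.~5.3]{BG11}.

\begin{corollary}[\cite{BGL15}]
Every intermediate logic is the logic of a Heyting subalgebra of the algebra of open subsets of $\mathbf R$.
\end{corollary}

\begin{proof}
Let $J$ and $L$ be as above. By Theorem~\ref{thm:main}, $L=L(\A)$ for a subalgebra $\A$ of $\mathbf R^+$. The open elements of $\A$ form a Heyting subalgebra of the open subsets of $\mathbf R$, with $a\to b=\Box(\neg a\vee b)$. It validates a formula iff $\A$ validates the G\"odel translation of that formula, so its logic is $J$.
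\end{proof}

\end{document}
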